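\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fp}{\mathbb F_p}
\newcommand{\fpp}{\mathbb F_{p^2}}
\newcommand{\xx}{X^*}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Markoff surfaces and strong approximation]{Markoff surfaces and strong approximation:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short elementary proof of the theorem of Bourgain, Gamburd and Sarnak \cite{BGS16,BGS26} on Markoff triples modulo a prime. The only outside result it needs is the divisor bound: $n$ has $O_\varepsilon(n^\varepsilon)$ divisors for every $\varepsilon>0$ \cite[Theorem 315]{HW}.

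For a prime $p$, let $\xx(p)$ be the set of solutions in $\fp^3$, other than $(0,0,0)$, of
\begin{equation}\label{markoff}
x_1^2+x_2^2+x_3^2=3x_1x_2x_3 .
\end{equation}
The Vieta involution $R_i$ replaces $x_i$ by $3x_jx_k-x_i$, where $\{i,j,k\}=\{1,2,3\}$. Together with the permutations of the coordinates, these involutions generate a group $\Gamma$ acting on $\xx(p)$. Strong approximation at $p$ is the statement that this action is transitive. The main theorem of \cite{BGS16} is the following.

\begin{theorem}\label{t1}
Let $\varepsilon>0$. For all large $p$, some $\Gamma$-orbit $\mathcal C(p)$ contains all but at most $p^\varepsilon$ points of $\xx(p)$. Moreover, every $\Gamma$-orbit in $\xx(p)$ has $\gg(\log p)^{1/3}$ points.
\end{theorem}

We prove it in a stronger form. Throughout, $\tau$ denotes the number of positive integers that divide $p-1$ or $p+1$. Thus $\tau\ll_\varepsilon p^\varepsilon$.

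\begin{theorem}\label{t2}
If $p>(10\tau)^8$, then $\Gamma$ is transitive on $\xx(p)$. In particular, strong approximation holds for all but finitely many primes.
\end{theorem}

This also contains Theorem 2 of \cite{BGS16}, which says that strong approximation fails for at most $T^\varepsilon$ primes $p\le T$ when $T$ is large.

Transitivity for large $p$ is known, and our contribution is the proof. It was first obtained by combining Theorem \ref{t1} with Chen's theorem that $p$ divides the size of every orbit \cite{Che24}. Martin \cite{Mar25} then found a very short proof of that divisibility. Explicit thresholds were given by Eddy, Fuchs, Litman, Martin and Tripeny \cite{EFLMT25} and by Jiang \cite{Jia26}, and a recent preprint of Jabara \cite{Jab26} gives a computer-assisted proof for every $p\geq5$. We make no attempt to reach small primes.

For large $p$ these works all follow the plan of \cite{BGS16}. An estimate for points of a curve in two multiplicative subgroups, such as that of Corvaja and Zannier \cite{CZ13}, leads to a coordinate of large order. Weil's bound for a family of curves, whose irreducibility and genus have to be established, is combined with a M\"obius sieve to reach a coordinate of maximal order. Weil's bound and the sieve are then used again to connect the points having such a coordinate, which form the \emph{cage}.

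We work instead with the set $A\subset\fp$ of all coordinates of an orbit, and with the order $d$ that occurs \emph{most often} in $A$. The conics lying over the elements of order $d$ can be drawn in a single plane, where their rotations generate the same group. This has two consequences. First, $A$ contains the images of one large planar set under at least $d/2$ different projections. When $d$ is large, Chebyshev's inequality then shows that $A$ is nearly all of $\fp$. This replaces both uses of Weil's bound, the sieve and the cage. Second, comparing two rotation cycles of the same length leads to two equations in one variable with a common exponent, and a direct Wronskian computation then shows that $d$ is large. No iteration is needed, and the parabolic conics need no separate treatment.

Section \ref{s2} describes the common plane, starting from the parametrization of the conics in \cite{BGS16}. The next three sections keep the names of the corresponding stages of that paper. The \emph{endgame} (Section \ref{s3}) is a second moment argument of a kind familiar from point--line incidence bounds \cite{Vin11,MP16}. The \emph{middle game} (Section \ref{s4}) bounds $|A|$ from below by means of several cycles with small overlaps, an idea used by Konyagin, Makarychev, Shparlinski and Vyugin \cite{KMSV20} to improve the exponent $1/3$ in Theorem \ref{t1}. The \emph{opening} (Section \ref{s5}) is Martin's argument, reproduced in full. Section \ref{s6} deduces the two theorems.

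\section{Preliminaries}\label{s2}

From now on $p>3$. We multiply all coordinates by $3$, so that \eqref{markoff} becomes
\begin{equation}\label{scaled}
x_1^2+x_2^2+x_3^2=x_1x_2x_3
\end{equation}
and $R_i$ replaces $x_i$ by $x_jx_k-x_i$. The group $\Gamma$ contains the \emph{rotation}
\[
\rho(a,y,z)=(a,z,az-y).
\]

\subsection{A common plane for the conics}
Write $a\in\fp$ as $t+t^{-1}$ with $t\in\fpp^*$. The \emph{order} of $a$ is the multiplicative order of $t$. It divides $p-1$ or $p+1$, because $t^p=t^{\pm1}$, so at most $\tau$ orders occur. The only elements of orders $1,2,4$ are $2,-2,0$ respectively. Every other divisor $d$ of $p\pm1$ is the order of exactly $\varphi(d)/2$ elements.

Fix such a divisor $d\notin\{1,2,4\}$. Let $H\subset\fpp^*$ be the subgroup of order $d$, and put
\[
E=\begin{cases}
\fp\times\fp&\text{if } d\mid p-1,\\
\{(u,u^p):u\in\fpp\}&\text{if } d\mid p+1.
\end{cases}
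\]
In both cases $E$ is a plane over $\fp$, on which $H$ acts by $h\cdot(u,w)=(hu,h^{-1}w)$. For $h\in H$ define the linear form
\[
\ell_h:E\to\fp,\qquad \ell_h(u,w)=hu+h^{-1}w ,
\]
and for $a$ of order $d$ put
\[
\kappa(a)=\frac{a^2}{a^2-4}.
\]
Note that $\kappa(a)\neq0$, and that $\kappa(a)=\kappa(b)$ only if $a=\pm b$.

\begin{lemma}\label{plane}
\textup{(i)} If $h'\ne\pm h$, then $(\ell_h,\ell_{h'}):E\to\fp^2$ is a bijection.

\textup{(ii)} Let $a=t+t^{-1}$ have order $d$. Then $e\mapsto(a,\ell_1(e),\ell_t(e))$ is a bijection from $\{(u,w)\in E:uw=\kappa(a)\}$ onto the conic $\{x\in\xx(p):x_1=a\}$. It carries the action of $t$ to the rotation $\rho$.
\end{lemma}

\begin{proof}
The map in (i) has determinant $h/h'-h'/h\neq0$. It is therefore injective, and $|E|=p^2$.

By (i), each $(y,z)\in\fp^2$ can be written as $y=u+w$, $z=tu+t^{-1}w$ for a unique $(u,w)\in E$. Then
\[
a^2+y^2+z^2-ayz=a^2+(z-ty)(z-t^{-1}y)=a^2-(a^2-4)uw,
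\]
which gives the bijection in (ii). Replacing $(u,w)$ by $(tu,t^{-1}w)$ replaces $y$ by $z$, and $z$ by $t^2u+t^{-2}w=az-y$.
\end{proof}

In particular, the conic over each $a\ne0,\pm2$ has $p\pm1$ points, so $|\xx(p)|\sim p^2$.

\subsection{The coordinates of an orbit}
Let $\OO\subset\xx(p)$ be a $\Gamma$-orbit. Since $\Gamma$ contains the permutations, each of the three coordinates ranges over the same set $A=A(\OO)\subset\fp$. Let $A_d$ be the set of elements of $A$ of order $d$.

Suppose that $d\notin\{1,2,4\}$ and $a\in A_d$. Choose a point of $\OO$ with first coordinate $a$, and let $e_a=(u_a,\kappa(a)/u_a)\in E$ correspond to it under Lemma \ref{plane}(ii). The second coordinates along its $\rho$-cycle form the set
\begin{equation}\label{cycle}
S_a=\{\ell_h(e_a):h\in H\}=\{u+\kappa(a)/u:\ u\in u_aH\}\subset A .
\end{equation}
Each value comes from at most two $u$, so $|S_a|\ge d/2$.

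We call $\OO$ \emph{large} if $|A|\ge7000\tau^4$. For a large orbit we fix a $d$ for which $|A_d|$ is greatest, and call it the \emph{dominant order}. Then $|A_d|\ge|A|/\tau>1$, so $d\notin\{1,2,4\}$, and
\begin{equation}\label{dominant}
7000\tau^3\le\frac{|A|}{\tau}\le|A_d|\le\frac d2 .
\end{equation}

\section{Endgame}\label{s3}

\begin{proposition}\label{endgame}
If $\OO$ is large and has dominant order $d$, then
\[
p-|A|\le4\tau\,(p/d)^2 .
\]
\end{proposition}

\begin{proof}
Let $P\subset E$ be the union of the sets $H\cdot e_a$ over $a\in A_d$. Each of these sets has $d$ points and lies on the curve $uw=\kappa(a)$. Since $\kappa$ is at most two-to-one, $|P|\ge d|A_d|/2$. By \eqref{cycle}, $\ell_h(P)\subset A$ for every $h\in H$.

Choose $s\ge d/2$ elements of $H$, no two of which are negatives of each other. For $e$ uniformly random in $E$, let $Z$ count the chosen $h$ with $\ell_h(e)\notin A$. By Lemma \ref{plane}(i) the $s$ variables $\ell_h(e)$ are uniform on $\fp$ and pairwise independent. Put $\delta=1-|A|/p$, which we may assume is positive. Then $Z$ has mean $s\delta$ and variance $s\delta(1-\delta)$. Since $Z$ vanishes on $P$,
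\[
\frac{|P|}{p^2}\,(s\delta)^2\le s\delta(1-\delta).
\]
Hence, by \eqref{dominant},
\[
p-|A|\le\frac{p^2|A|}{s|P|}\le\frac{4p^2|A|}{d^2|A_d|}\le4\tau\,(p/d)^2. \qedhere
\]
\end{proof}

\begin{corollary}\label{unique}
If $p>40000\tau^4$, then at most one large orbit has dominant order $d\ge p/(48\tau)$.
\end{corollary}

\begin{proof}
By Proposition \ref{endgame}, the coordinate set of such an orbit omits at most $9216\tau^3$ elements of $\fp$. On the other hand $p-1=\sum_{m\mid p-1}\varphi(m)\le\tau\varphi(p-1)$, so the number of elements of order $p-1$ is
\[
\frac{\varphi(p-1)}2\ge\frac{p-1}{2\tau}\ge20000\tau^3>2\cdot9216\tau^3 .
\]
Any two such orbits therefore share a coordinate $a$ of order $p-1$. For this order $E=\fp^2$ and $H=\fp^*$, and $H$ is transitive on the hyperbola $uw=\kappa(a)$. By Lemma \ref{plane}(ii) the conic $x_1=a$ is a single $\rho$-cycle. Both orbits meet it, so they are equal.
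\end{proof}

\section{Middle Game}\label{s4}

\subsection{Cycles of the same length}

\begin{proposition}\label{middle}
The dominant order of a large orbit satisfies $d\ge p/(48\tau)$.
\end{proposition}

The proof uses the following estimate, which is established in Section \ref{s42}.

\begin{lemma}\label{wronski}
Let $k,d$ be integers with $1\le k<d$ and $2kd<p$. Let $\alpha,\beta,\lambda\in\overline{\mathbb F}_p^{\,*}$ with $\lambda\ne1$. Then at most $2d/k+k^2$ elements $\eta\in\overline{\mathbb F}_p$ satisfy
\begin{equation}\label{system}
\eta^d=\alpha,\qquad(\eta-\lambda)^d=\beta(\eta-1)^d .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{middle}]
Put $k=24\tau$ and suppose, to the contrary, that $2kd<p$. By \eqref{dominant} we have $d\ge14000\tau^3>k^3$. So Lemma \ref{wronski} applies, and its bound is at most $3d/k$.

Let $a,b\in A_d$ with $a\ne\pm b$, so that $\lambda=\kappa(a)/\kappa(b)\ne0,1$. Each element of $S_a\cap S_b$ can be written as
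\[
u+\kappa(a)/u=v+\kappa(b)/v,\qquad u\in u_aH,\quad v\in u_bH .
\]
As in the appendix of \cite{BGS16}, we pass to the product $uv$ and the quotient $\eta=u/v$. Multiplying by $u$ and rearranging gives
\[
uv\,(\eta-1)=\kappa(b)(\eta-\lambda).
\]
Thus $\eta$ satisfies \eqref{system} with $\alpha=(u_a/u_b)^d$ and $\beta=(u_au_b/\kappa(b))^d$. Also $\eta\neq1$, because $\lambda\ne1$. So $\eta$ determines $uv$, and hence determines $(u,v)$ up to sign. It follows that
\[
|S_a\cap S_b|\le\frac{6d}{k}=\frac d{4\tau}.
\]

Since $|A_d|\ge4\tau$, we can choose $2\tau$ elements $a\in A_d$ with distinct squares. The corresponding sets $S_a$ lie in $A$, so
\[
|A|\ge2\tau\cdot\frac d2-\binom{2\tau}{2}\frac d{4\tau}>\frac{\tau d}2 .
\]
This contradicts \eqref{dominant}.
\end{proof}

\subsection{Proof of Lemma \ref{wronski}}\label{s42}
Estimates of this type go back to Garcia and Voloch \cite{GV88} and to Heath-Brown and Konyagin \cite{HK00}. We use a stripped-down form of the Wronskian method of \cite{CZ13}. A more general form, on a rational curve, appears in \cite[Lemma 5.1]{Jab26}.

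In $\overline{\mathbb F}_p(T)$ put
\[
U=\frac{T^d}{\alpha},\qquad V=\frac{(T-\lambda)^d}{\beta(T-1)^d}.
\]
Let $f_1,\dots,f_r$ be the $r=k^2$ products $U^iV^j$ with $1\le i,j\le k$, and let
\[
W=\operatorname{Wr}(f_1-1,\dots,f_r-1).
\]
Here $\operatorname{Wr}(g_1,\dots,g_r)$ is the determinant of the derivatives $g_n^{(s)}$, with rows $0\le s<r$ and columns $1\le n\le r$. By the Leibniz rule,
\begin{equation}\label{leibniz}
\operatorname{Wr}(gg_1,\dots,gg_r)=g^r\operatorname{Wr}(g_1,\dots,g_r).
\end{equation}
A solution $\eta$ of \eqref{system} is different from $0,1,\lambda$, and every $f_n-1$ vanishes at it. Taking $g=T-\eta$ in \eqref{leibniz}, we see that $W$ vanishes at $\eta$ to order at least $r$. It remains to show that $W\neq0$ and to count its zeros.

\smallskip
\emph{Nonvanishing.} The products $U^iV^j$ with $0\le i,j\le k$ are linearly independent over $\overline{\mathbb F}_p$. Indeed, a nontrivial relation, divided by the lowest power of $V$ occurring in it, would give a nonzero polynomial $G$ of degree at most $k$ such that $G(T^d)$ vanishes at $\lambda$ to order at least $d$. But $p\nmid d$, so the nonzero roots of $G(T^d)$ have multiplicity at most $k<d$.

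Consequently the $r$ polynomials $(T-1)^{kd}(f_n-1)$ are linearly independent. Their degrees are at most $2kd<p$, so their span has a basis of monic polynomials of degrees $m_1<\dots<m_r<p$. The Wronskian of this basis has leading coefficient
\[
\det\bigl(m_n(m_n-1)\cdots(m_n-s+1)\bigr)_{s,n}=\prod_{i<j}(m_j-m_i)\ne0 .
\]
By \eqref{leibniz}, $W\ne0$.

\smallskip
\emph{Counting zeros.} Put $\Pi=T(T-1)(T-\lambda)$. For $f$ one of the $f_n$, let $Q_s=\Pi^sf^{(s)}/f$. Then $Q_1$ is a polynomial of degree at most $2$, and
\[
Q_{s+1}=\Pi Q_s'+(Q_1-s\Pi')Q_s .
\]
Hence $Q_s$ is a polynomial of degree at most $2s$.

In the determinant $W$, divide column $n$ by $f_n$, multiply row $0$ by $T^{kd}(T-\lambda)^{kd}$, and multiply each row $s\ge1$ by $\Pi^s$. This does not change the order of vanishing at any point other than $0,1,\lambda$. The entries of row $0$ become $T^{kd}(T-\lambda)^{kd}(1-1/f_n)$, which are polynomials of degree at most $2kd$. The entries of row $s\geq1$ become the polynomials $Q_s$. The new determinant is therefore a nonzero polynomial of degree at most $2kd+r(r-1)$, with a zero of order at least $r$ at each solution of \eqref{system}. So the number of solutions is at most $2kd/r+r-1<2d/k+k^2$. \qed

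\section{Opening}\label{s5}

The next statement is Chen's \cite{Che24}, and the proof is Martin's \cite{Mar25}.

\begin{proposition}\label{opening}
The size of every $\Gamma$-orbit $\OO\subset\xx(p)$ is divisible by $p$.
\end{proposition}

\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ define $y_i:\xx(p)\to\fp$ by $y_i(x)=x_i/(x_jx_k)$ if $x_jx_k\ne0$, and $y_i(x)=1/2$ otherwise. Then
\[
y_1+y_2+y_3=1,\qquad y_i+y_i\circ R_i=1 .
\]
The first identity is \eqref{scaled} when $x_1x_2x_3\ne0$. Otherwise exactly one coordinate vanishes, and the three terms are $0,\frac12,\frac12$ in some order. The second identity is immediate from the formula for $R_i$.

Since $R_i$ permutes $\OO$, the second identity gives $2\sum_{x\in\OO}y_i(x)=|\OO|$ in $\fp$. Summing over $i$ and using the first identity, we get $2|\OO|=3|\OO|$ in $\fp$.
\end{proof}

Two coordinates of a point leave at most two choices for the third. Hence, as in \cite{EFLMT25}, every orbit satisfies
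\begin{equation}\label{many}
p\le|\OO|\le2|A|^2 .
\end{equation}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{s6}

Let $p>(10\tau)^8$. By \eqref{many}, every orbit has $|A|\ge\sqrt{p/2}>7000\tau^4$, so every orbit is large. By Proposition \ref{middle} its dominant order is at least $p/(48\tau)$. By Corollary \ref{unique} there is only one such orbit. The divisor bound shows that $p>(10\tau)^8$ for all large $p$, and Theorem \ref{t2} is proved.

For large $p$ we may therefore take $\mathcal C(p)=\xx(p)$ in Theorem \ref{t1}. The second assertion of that theorem follows from $|\OO|\ge p$. \qed

\medskip
\noindent\textbf{Remark.}
The first assertion of Theorem \ref{t1} does not need Section \ref{s5}. If an orbit is not large, then \eqref{cycle} shows that each of its coordinates has order less than $14000\tau^4$. There are $O(\tau^5)$ such elements of $\fp$, so $O(\tau^{10})$ points lie outside the large orbits. For large $p$, Proposition \ref{middle} and Corollary \ref{unique} show that there is only one large orbit.

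\end{document}
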